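# Sextics of torus type with inner singularities $2\mathbf A_8$ or $\mathbf A_{17}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Degtyarev's theorem that the irreducible plane sextics of torus type with inner singularities $2\mathbf A_8$ or $\mathbf A_{17}$ form eight unirational families, all with fundamental group $\mathbb Z_2*\mathbb Z_3$. The proof uses neither $K3$-surfaces nor computer algebra, and no presentation of the group has to be computed.

## 1. Introduction

### 1.1. Principal results

A plane sextic $B\subset\mathbb P^2$ is of *torus type* if it has an equation $p^3+q^2=0$, where $p$ is a quadratic form and $q$ is a cubic form. The common zeros of $p$ and $q$ are the *inner* singular points of $B$, and the other singular points are *outer*. Inner points are listed in parentheses.

O. Zariski [Z] found that, for generic $p$ and $q$, the group $\pi_1(\mathbb P^2\smallsetminus B)$ is the reduced braid group
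$$\bar{\mathbb B}_3=\mathbb B_3/(\sigma_1\sigma_2)^3\cong\mathbb Z_2*\mathbb Z_3.$$
For special $p$ and $q$ the group can be larger. This note gives a new proof of the two principal results of A. Degtyarev [D1].

**Theorem 1.1.1.** *The sets of singularities of the irreducible sextics of torus type with inner singularities $\mathbf A_{17}$ or $2\mathbf A_8$ are exactly*
$$(\mathbf A_{17}),\quad(\mathbf A_{17})\oplus\mathbf A_1,\quad(\mathbf A_{17})\oplus\mathbf A_2,$$
$$(2\mathbf A_8),\quad(2\mathbf A_8)\oplus\mathbf A_1,\quad(2\mathbf A_8)\oplus2\mathbf A_1,\quad(2\mathbf A_8)\oplus\mathbf A_2,\quad(2\mathbf A_8)\oplus\mathbf A_3.$$
*For each of these sets, the moduli space of such sextics is unirational, hence connected.*

**Theorem 1.1.2.** *For every sextic $B$ as in Theorem 1.1.1, one has $\pi_1(\mathbb P^2\smallsetminus B)\cong\bar{\mathbb B}_3$.*

The further results of [D1], on reducible sextics and on perturbations with other singularities, are not considered here.

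### 1.2. Earlier work and the idea of the proof

The eight sets occur in the classification of M. Oka and D. T. Pho [OP2], who also found the groups of the curves without outer singularities [OP1]. The group for $(\mathbf A_{17})\oplus\mathbf A_2$ is due to E. Artal, J. Carmona, and J. I. Cogolludo [ACC]. For $(2\mathbf A_8)\oplus\mathbf A_3$, I know of no computation other than that in [D1], *cf.* the table in [D3].

The proof in [D1] starts from the classification of stable symmetries [D2], which rests on $K3$-surfaces, and presents the sextics as double coverings of a trigonal curve. The braid monodromy of the two maximal sextics is then computed, including that at the non-real singular fibers. Finally, two presentations on six generators are simplified.

We obtain the same equations from the observation that $q$ restricts to a cube on the conic $\{p=0\}$. For the groups, we map the complement of the cone over $B$ to the complement of a cusp by means of $(p,q)$, and we show that the induced epimorphism onto $\mathbb B_3$ has trivial kernel. The key step is Lemma 3.2.1, where three explicit disks crossing the conic identify three loops in the fiber. This settles all curves with an $\mathbf A_{17}$ point at once, with no monodromy computation. For $(2\mathbf A_8)\oplus\mathbf A_3$, we need in addition one inequality and one local monodromy, a quarter turn of four points.

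Several ingredients are borrowed. The passage to a double covering in Section 3.1 and the perturbation argument in Section 3.5 are as in [D1]. The use of $(p,q)$, or of the pencil spanned by $p^3$ and $q^2$, is well established for generic curves, see A. Némethi [Ne] and [ACO]. Lemma 3.1.1 is a case of a lemma of M. Nori [No, Lemma 1.5]. Generic members of such pencils are treated by Cogolludo and E. Elduque [CE1]. Their theorem does not cover the members with outer singularities, and removing special members can indeed change the group, see [CE2].

### 1.3. Contents of the paper

In §2 we find a normal form and prove Theorem 1.1.1. Theorem 1.1.2 is proved in §3. Beyond textbook material, we use only Zariski's perturbation epimorphism and the Hopf property of $\mathbb Z_2*\mathbb Z_3$. Both are stated in Section 3.5.

## 2. The models

To keep the coefficients integral, we rescale $p$ and write
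$$B=\{q^2=256p^3\}.$$
Denote by $C$ the conic $\{p=0\}$, and let $\omega=e^{2\pi i/3}$.

### 2.1. The normal form

We begin with a known local fact, see [P]. An inner point $P$ is a double point of $B$ if and only if the cubic $\{q=0\}$ is nonsingular at $P$. In this case $P$ is of type $\mathbf A_{3k-1}$, where $k$ is the intersection index of the conic and the cubic at $P$. Indeed, take local coordinates $(u,v)$ with $v=q$ and give them the weights $(2,3k)$. Then the principal part of the equation of $B$ is $v^2-\text{const}\cdot u^{3k}$, with a nonzero constant.

**Proposition 2.1.1.** *Up to projective transformation, the sextics in Theorem 1.1.1 are precisely those given by*
$$p=y^2+s(x,z),\qquad q=x^3-pz,\qquad s=ax^2+bxz+cz^2,\quad(b,c)\ne(0,0).\tag{2.1}$$
*The inner singularities are $2\mathbf A_8$ if $c\ne0$ and $\mathbf A_{17}$ if $c=0$.*

*Proof.* Let $B$ be as in the theorem. Since $B$ is irreducible, $p$ is coprime to $q$ and is not a square. The cubic is nonsingular at the inner points and meets $C$ with indices $(3,3)$ or $(6)$.

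Suppose that $C$ is a pair of lines crossing at an inner point. One of the lines is transversal to the cubic there, so the index is at most $1+3$ and must equal $1+2$. Then the other line contains an inner point of index $1$, which is impossible.

Thus, the cubic cuts on $C$ a divisor $3(P_1+P_2)$ supported at nonsingular points of $C$. If $C$ splits, each of its lines contains one of $P_1,P_2$. In all cases, $P_1+P_2$ is cut on $C$ by a line $\{x=0\}$. The function $q/x^3$ is regular and nonvanishing on $C$, hence constant. After rescaling $x$, we have $q=x^3-pz$ for a linear form $z$.

At $P_i$ one has $0\ne dq=-z\,dp$, so $z(P_i)\ne0$. Hence $x$ and $z$ are independent, and the point $x=z=0$ is not on $C$. Choosing a third coordinate and completing the square, we get $p=y^2+s(x,z)$. The points $P_1,P_2$ coincide if and only if $c=0$. In that case $C$ is nonsingular, so $b\ne0$.

Conversely, the inner points of (2.1) are given by $p=x=0$, and $dq=-z\,dp\ne0$ at these points. The indices are $(3,3)$ if $c\ne0$ and $(6)$ if $c=0$. Irreducibility is checked in Section 2.2. ∎

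### 2.2. The outer singular points

Let $B$ be given by (2.1). Multiplying the coordinates of a point of $B\smallsetminus C$ by $16p/q$, we obtain its only representative with $(p,q)=(1,16)$. This is an isomorphism between $B\smallsetminus C$ and the affine curve
$$y^2=1-s(x,x^3-16).$$
Let $g$ be the monic polynomial proportional to the right hand side. Then
$$g=x(x^3-16)+\alpha x^2+\gamma\qquad\text{if }c=0,\tag{2.2}$$
$$g=(x^3-16)^2+\beta x(x^3-16)+\alpha x^2+\gamma\qquad\text{if }c\ne0,\tag{2.3}$$
where $(\alpha,\gamma)=(a,-1)/b$ and $(\alpha,\beta,\gamma)=(a,b,-1)/c$, respectively. These parameters determine $s$, and the only restriction on them is $\gamma\ne0$.

The polynomial $g$ is never a square. Its leading terms would force the square root to be $x^2+\alpha/2$ or $x^3+\beta x/2-16$. The former gives the wrong linear term, and the latter gives the wrong constant term. Since $B\cap C$ is finite, it follows that $B$ is irreducible.

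The outer singular points correspond to the multiple roots of $g$, a root of multiplicity $m$ giving a point $\mathbf A_{m-1}$. The substitution $x\mapsto\omega x$ preserves the form (2.1), so we are free to multiply all roots by $\omega$.

### 2.3. Proof of Theorem 1.1.1

We list the possible multiple roots. In each case we parametrize the curves, up to projective transformation, by an irreducible rational variety.

*The case $c=0$.* A quartic that is not a square has at most one multiple root $r$, and this root is double or triple. Since $g'(0)\ne0$, we have $r\ne0$. The equations $g(r)=g'(r)=0$ give
$$\alpha=(8-2r^3)/r,\qquad\gamma=r(r^3+8),\qquad g''(r)=8(r^3+2)/r.$$
Hence $(\mathbf A_{17})$ is parametrized by a dense Zariski open subset of the $(\alpha,\gamma)$-plane, and $(\mathbf A_{17})\oplus\mathbf A_1$ by one of the $r$-line. The set $(\mathbf A_{17})\oplus\mathbf A_2$ corresponds to $r^3=-2$, which gives a single curve.

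*The case $c\ne0$, with $g$ divisible by the square of a quadratic polynomial.* A monic sextic $\sum g_ix^i$ has the form (2.3) with $\gamma\ne0$ if and only if
$$g_5=0,\qquad g_3=-32,\qquad g_3g_4=2g_1,\qquad g_0\ne256.$$
Since $g_5=0$ and $g$ is not a square, we can write
$$g=\bigl((x-u)^2-v\bigr)^2\bigl((x+2u)^2+w\bigr),\qquad w\ne0.$$
Here
$$g_4=w-6u^2-2v,\qquad g_3=4u(u^2-v-w),\qquad g_1=-4u(u^2-v)(3u^2+v+w),$$
so that $g_3g_4-2g_1=4uw(9u^2-v-w)$. The conditions on $g_3$ and $g_1$ therefore amount to $w=9u^2-v$ and $u^3=1$. We may take $u=1$, obtaining
$$g=\bigl((x-1)^2-v\bigr)^2\bigl((x+2)^2+9-v\bigr).\tag{2.4}$$
As $g_0-256=-(v-9)^2(v+3)$, the admissible values are $v\ne9,-3$. For these values the second quadratic factor has simple roots, and it is coprime to the first one because their difference is $6(x+2)$.

Thus, we obtain $(2\mathbf A_8)\oplus2\mathbf A_1$ for $v\ne0$. For $v=0$ we obtain a single curve $B_{\max}$, with the singularities $(2\mathbf A_8)\oplus\mathbf A_3$ and
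$$g=(x-1)^4(x^2+4x+13),\qquad s=(63x^2+3xz+z^2)/243.\tag{2.5}$$

*The remaining cases.* Now $g$ is as in (2.3) and has at most one multiple root, which is double or triple. For $m=1,2,3$, let $Z_m$ be the set of all $(\alpha,\beta,\gamma,r)\in\mathbb C^4$ such that $(x-r)^m$ divides $g$.

- The equation $g(r)=0$ determines $\gamma$, so $Z_1\cong\mathbb C^3$.
- The equation $g'(r)=0$ reads $r\alpha+2(r^3-4)\beta=3r^2(16-r^3)$. The coefficients of $\alpha$ and $\beta$ have no common zero, so $Z_2$ is a bundle of affine lines over the $r$-line.
- The equation $g''(r)=0$ determines $\alpha$, and then $g'(r)=0$ becomes $(r^3+2)\beta=3r^2(4-r^3)$. So $Z_3\cong\{r^3\ne-2\}$.

Each $Z_m$ is thus irreducible and rational of dimension $4-m$, and it has a point representing $B_{\max}$. Remove from $Z_m\cap\{\gamma\ne0\}$ the points where $g$ has a root of multiplicity greater than $m$ or belongs to the previous case. They form a closed subset of dimension less than $4-m$: indeed, $\dim Z_{m+1}=3-m$ for $m\le2$, and the one-parameter family (2.4) has only one member with a root of multiplicity at least $3$. The remaining dense open set parametrizes the curves with the singularities $(2\mathbf A_8)\oplus\mathbf A_{m-1}$, where $\mathbf A_0$ is empty. ∎

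Each of the parameter spaces used for $c\ne0$ has $B_{\max}$ in its closure, and we obtain the following.

**Corollary 2.3.1.** *Let $B$ be given by (2.1) with $c\ne0$. Then there is a continuous family $B_t$, $t\in[0,1]$, equisingular for $t>0$, such that $B_0=B_{\max}$ and $B_1$ is projectively equivalent to $B$.* ∎

## 3. Proof of Theorem 1.1.2

Sections 3.1 and 3.2 apply to every curve (2.1). We treat the curves with $c=0$ in Section 3.3, the curve $B_{\max}$ in Section 3.4, and the others in Section 3.5. Loops are composed from left to right, and boundaries of plane regions are oriented counterclockwise.

### 3.1. Preliminaries

Let $U\subset\mathbb C^3$ be the complement of the cone over $B$, and let
$$V=\{(p,q)\in\mathbb C^2\mid q^2\ne256p^3\}.$$
This is the space of polynomials $\lambda^3-12p\lambda+q$ with simple roots, so $\pi_1(V)=\mathbb B_3$. The forms $p$ and $q$ define a map $U\to V$. Put
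$$N=\operatorname{Ker}[\pi_1(U)\to\mathbb B_3].$$

To study $N$, we divide by the involution $y\mapsto-y$. Regard $x,z,p$ as independent variables, put $q=x^3-pz$, and let
$$\bar X=\{(x,z,p)\mid(p,q)\in V\},\qquad L=\bar X\cap\{p=s(x,z)\},\qquad X=\bar X\smallsetminus L.$$
Then $U\to\bar X$ is the double covering ramified at the nonsingular surface $L$. Let $\Gamma$ be the quotient of $\pi_1(X)$ by the squares of the meridians of $L$. These squares lift to the meridians of $\{y=0\}$. Hence $\pi_1(U)$ is the index $2$ subgroup of $\Gamma$ formed by the loops along which $p-s$ has even winding number.

The map $f=(p,q)\colon X\to V$ extends to $\bar X$, so it induces a homomorphism $\Gamma\to\mathbb B_3$ killing the meridians of $L$. Let $M$ be its kernel. Then $N=M\cap\pi_1(U)$ has index $2$ in $M$.

Where $p\ne0$, we use $(x,p,q)$ as coordinates in $X$. The fiber $F_{p,q}$ of $f$ is then the $x$-line with the roots of
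$$h_{p,q}(x)=p-s\bigl(x,(x^3-q)/p\bigr)$$
removed. Call the fiber *regular* if $p\ne0$ and these roots are simple. By Sard's theorem applied to $L\to V$, a generic fiber is regular. A loop encircling one puncture of a regular fiber is a meridian of $L$, so it is an involution in $\Gamma$.

**Lemma 3.1.1.** *The homomorphism $\pi_1(U)\to\mathbb B_3$ is onto, and $M$ is the image of the fundamental group of any regular fiber.*

*Proof.* The map $f$ is onto. It is also a submersion, since $(\partial q/\partial x,\partial q/\partial z)=(3x^2,-p)$ does not vanish on $X$. The regular fibers form a locally trivial fibration $X^\circ\to V^\circ$ with connected fiber $F$, where $V^\circ\subset V$ is Zariski open. Hence the sequence
$$\pi_1(F)\to\pi_1(X^\circ)\to\pi_1(V^\circ)\to1$$
is exact.

The maps $\pi_1(X^\circ)\to\pi_1(X)$ and $\pi_1(V^\circ)\to\pi_1(V)$ are onto. The kernel of the second one is normally generated by meridians of the curve $V\smallsetminus V^\circ$. A local section of $f$ lifts each such meridian to a loop contractible in $X$. So the first kernel maps onto the second, and the sequence
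$$\pi_1(F)\to\pi_1(X)\to\mathbb B_3\to1$$
is exact too. This gives the description of $M$. Since $\Gamma=M\cdot\pi_1(U)$, it also gives the surjectivity. ∎

The projection $U\to\mathbb P^2\smallsetminus B$ is a $\mathbb C^*$-bundle. A generating loop of its fiber maps to the loop $(e^{2i\varphi}p,e^{3i\varphi}q)$, $0\le\varphi\le2\pi$. This loop rotates the roots of $\lambda^3-12p\lambda+q$ through a full turn, so it represents $(\sigma_1\sigma_2)^3$. Taking quotients, we get the following.

**Corollary 3.1.2.** *There is an epimorphism $\pi_1(\mathbb P^2\smallsetminus B)\twoheadrightarrow\bar{\mathbb B}_3$. It is an isomorphism if $N=1$.* ∎

### 3.2. The relations from the conic

Let $q=R^3$ with $R\gg0$, and let $|p|=1$. Then
$$h_{p,q}(R\xi)=p-aR^2\xi^2-bR^4\,\frac{\xi(\xi^3-1)}p-cR^6\,\frac{(\xi^3-1)^2}{p^2}.$$
The roots are located by the dominant term. If $c\ne0$, they lie two in each of the disks
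$$D_j=\{|x-R\omega^j|<R/4\},\qquad j=0,1,2.$$
If $c=0$, there is one root in each $D_j$ and one in the disk $\{|x|<R/4\}$. Let $\Omega\subset F_{1,R^3}$ be the complement in $\mathbb C$ of these three or four disks, and pick a base point $x_0\in\Omega$.

**Lemma 3.2.1.** *All loops in $(\Omega,x_0)$ that are freely homotopic in $\Omega$ to one of $\partial D_0,\partial D_1,\partial D_2$ represent the same element of $\pi_1(X)$. This element commutes with the image of $\pi_1(\Omega)$.*

*Proof.* The slice $q=R^3$ of $X$ contains the product $\Omega\times\{|p|=1\}$. Hence the class $\mu$ of $\{x_0\}\times\{|p|=1\}$ commutes with the image of $\pi_1(\Omega)$. For each $j$, consider the disk
$$x=R\Bigl(\omega^j+\frac\zeta4\Bigr),\qquad p=\zeta,\qquad z=\frac{x^3-R^3}\zeta=R^3\Bigl(\frac{3\omega^{2j}}4+\frac{3\omega^j\zeta}{16}+\frac{\zeta^2}{64}\Bigr),\qquad|\zeta|\le1.$$
On this disk $q=R^3$, and both $|x|/R$ and $|z|/R^3$ lie between $1/2$ and $2$. Since $(b,c)\ne(0,0)$, we have $|s(x,z)|>1\ge|p|$ for $R\gg0$. So the disk lies in $X$.

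Its boundary runs in $\Omega\times\{|p|=1\}$, once along $\partial D_j$ in the first factor and once along the second factor. Therefore $\ell\mu=1$ in $\pi_1(X)$ for every loop $\ell$ as in the statement. ∎

### 3.3. The inner singularity $\mathbf A_{17}$

Let $c=0$. The fiber $F_{1,R^3}$ is regular, and $\Omega$ is its deformation retract. By Lemma 3.1.1, the group $M$ is generated by four involutions, one for each disk. By Lemma 3.2.1, three of them coincide and commute with the fourth. Hence $|M|\le4$ and $|N|\le2$. Being normal, $N$ is central in $\pi_1(U)$.

Lift $\sigma_1,\sigma_2$ to $\rho_1,\rho_2\in\pi_1(U)$. Then $\rho_1\rho_2\rho_1=\nu\rho_2\rho_1\rho_2$ for some $\nu\in N$, and the pair $\rho_1,\nu\rho_2$ satisfies the braid relation. Thus $\pi_1(U)\cong N\times\mathbb B_3$ and $H_1(U)\cong N\times\mathbb Z$. On the other hand, $U$ is the complement of an irreducible hypersurface in $\mathbb C^3$, so $H_1(U)=\mathbb Z$. Hence $N=1$.

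### 3.4. The set of singularities $(2\mathbf A_8)\oplus\mathbf A_3$

Let $B=B_{\max}$. We keep $p=1$ and take $x=1$ for the base point in each fiber. By (2.5), the punctures of $F_{1,q}$ are the roots of
$$H_q(x):=-972\,h_{1,q}(x)=(2x^3+3x-2q)^2+243(x^2-4),$$
and $H_{16}=4(x-1)^4(x^2+4x+13)$.

**Lemma 3.4.1.** *For real $q>16$, the polynomial $H_q$ has no roots on the lines $\operatorname{Im}x=0$ and $\operatorname{Re}x=1$.*

*Proof.* A real root would satisfy $|x|\le2$. But then $2x^3+3x\le22<32<2q$, and so $H_q(x)>H_{16}(x)\ge0$.

Let $x=1+i\tau$ with $\tau\ne0$ real. Then $2x^3+3x-2q=-m+i\tau n$, where
$$m=2q-5+6\tau^2>27+6\tau^2,\qquad n=9-2\tau^2.$$
If $\operatorname{Im}H_q=2\tau(243-mn)$ vanishes, then $0<n<9$. In that case
$$\operatorname{Re}H_q=m^2-\tau^2n^2-243(3+\tau^2)>(729+324\tau^2)-81\tau^2-243(3+\tau^2)=0.\qquad∎$$

Take a large disk centered at $x=1$ that contains the disks $D_j$ and all roots of $H_q$ for $16\le q\le R^3$. The two lines cut it into quadrants $Q_1,\dots,Q_4$, numbered counterclockwise from the upper right one. Indices are taken modulo $4$.

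The regions $Q_4\cup Q_1$, $Q_2$, $Q_3$ contain $D_0$, $D_1$, $D_2$, respectively. Thus, in the fiber over $q=R^3$, Lemma 3.2.1 gives
$$[\partial(Q_4\cup Q_1)]=[\partial Q_2]=[\partial Q_3]\quad\text{in }\Gamma.\tag{3.1}$$
By Lemma 3.4.1, no root meets these loops as $q$ decreases. So (3.1) also holds in the fiber over $q=16+\epsilon$, for small $\epsilon>0$.

Near $(x,q)=(1,16)$, the principal part of $H_q(x)$ is
$$72(x-1)^4+108(q-16).\tag{3.2}$$
Fix a small disk $\Delta$ centered at $x=1$. For $\epsilon$ small enough, $H_{16+\epsilon}$ has one root in each sector $Q_k\cap\Delta$. Its two other roots are close to $-2\pm3i$, so they lie in $Q_2$ and $Q_3$. In particular, the fiber is regular. Put
$$\delta_k=[\partial(Q_k\cap\Delta)]\quad(k=1,\dots,4),\qquad\eta_k=[\partial Q_k]\,\delta_k^{-1}\quad(k=2,3).$$
The loop $\eta_k$ leaves $\Delta$ along the radius separating $Q_{k-1}$ from $Q_k$, encircles the distant root in $Q_k$, and returns along the same radius. These six elements are involutions generating $M$, and (3.1) takes the form
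$$t:=\delta_4\delta_1=\eta_2\delta_2=\eta_3\delta_3.\tag{3.3}$$

Now move $q$ once counterclockwise along the circle $|q-16|=\epsilon$. The base point $x=1$ describes a loop in $X$, so the monodromy acts on $M$ by an inner automorphism $\theta$ of $\Gamma$. By (3.2), the four nearby roots make a counterclockwise quarter turn about the base point, and the monodromy can be taken to be the identity outside $\Delta$. The radius used by $\eta_k$ is carried to a path that passes on the other side of the root in $Q_k\cap\Delta$. This path is homotopic to $\delta_k^{-1}$ followed by the old radius. Hence
$$\theta(\delta_k)=\delta_{k+1},\qquad\theta(\eta_k)=\delta_k^{-1}\eta_k\delta_k.$$

For $k=2,3$ we have $\delta_k^{-1}\eta_k=t^{-1}$, since $\eta_k$ is an involution. Applying $\theta$ to $t=\eta_k\delta_k$, we therefore get $\theta(t)=t^{-1}\delta_k\delta_{k+1}$. Also $\delta_k\delta_{k+1}=\theta^k(t)$, because $t=\delta_4\delta_1$. Thus
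$$\theta^2(t)=t\,\theta(t)=\theta^3(t).$$
Comparing the two outer terms gives $\theta(t)=t$. Then $t=t^2$, so $t=1$. By (3.3), $\eta_k=\delta_k$ and $\delta_4=\delta_1$, and applying $\theta$ shows that all $\delta_k$ coincide. Thus $|M|=2$ and $N=1$.

### 3.5. Perturbations

We use two classical facts.

1. Let $B_t$, $t\in[0,1]$, be a continuous family of reduced plane curves of the same degree, equisingular for $t>0$. Then there is an epimorphism $\pi_1(\mathbb P^2\smallsetminus B_0)\twoheadrightarrow\pi_1(\mathbb P^2\smallsetminus B_1)$. See [Z], or [ACO, Proposition 2.3] for this formulation.
2. Every epimorphism $\bar{\mathbb B}_3\to\bar{\mathbb B}_3$ is an isomorphism. By Mal'cev's theorem, this holds for any finitely generated residually finite group, and $\bar{\mathbb B}_3\cong PSL(2,\mathbb Z)$ is such a group.

*Proof of Theorem 1.1.2.* By Proposition 2.1.1, we may assume that $B$ is given by (2.1). If $c=0$ or $B=B_{\max}$, then $N=1$ by Sections 3.3 and 3.4, and Corollary 3.1.2 applies. In the other cases, Corollary 2.3.1, the first fact above, and Corollary 3.1.2 give epimorphisms
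$$\bar{\mathbb B}_3\cong\pi_1(\mathbb P^2\smallsetminus B_{\max})\twoheadrightarrow\pi_1(\mathbb P^2\smallsetminus B)\twoheadrightarrow\bar{\mathbb B}_3.$$
By the second fact their composition is an isomorphism, and hence so is each of them. ∎

## References

[ACC] E. Artal, J. Carmona, J. I. Cogolludo, *On sextic curves with big Milnor number*, Trends in Singularities, Birkhäuser, Basel, 2002, 1–29.

[ACO] E. Artal Bartolo, J. I. Cogolludo-Agustín, J. Ortigas-Galindo, *Computation-free presentation of the fundamental group of generic $(p,q)$-torus curves*, arXiv:1201.3274.

[CE1] J. I. Cogolludo-Agustín, E. Elduque, *Quasi-projective varieties whose fundamental group is a free product of cyclic groups*, arXiv:2210.17282.

[CE2] J. I. Cogolludo-Agustín, E. Elduque, *On the topology of fiber-type curves: a Zariski pair of affine nodal curves*, arXiv:2306.07359.

[D1] A. Degtyarev, *Fundamental groups of symmetric sextics. II*, Proc. London Math. Soc. **99** (2009), 353–385; arXiv:0805.2277.

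[D2] A. Degtyarev, *Stable symmetries of plane sextics*, Geom. Dedicata **137** (2008), 199–218.

[D3] A. Degtyarev, *On plane sextics with double singular points*, Pacific J. Math. **265** (2013), no. 2; arXiv:1207.1250.

[Ne] A. Némethi, *On the fundamental group of the complement of certain singular plane curves*, Math. Proc. Cambridge Philos. Soc. **102** (1987), 453–457.

[No] M. V. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. (4) **16** (1983), 305–344.

[OP1] M. Oka, D. T. Pho, *Fundamental group of sextics of torus type*, Trends in Singularities, Birkhäuser, Basel, 2002, 151–180; arXiv:math/0010182.

[OP2] M. Oka, D. T. Pho, *Classification of sextics of torus type*, arXiv:math/0201035.

[P] D. T. Pho, *Classification of singularities on torus curves of type $(2,3)$*, Kodai Math. J. **24** (2001), 259–284.

[Z] O. Zariski, *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. **51** (1929), 305–328.
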